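\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title[Sharp bounds for discrete fractional integral operators]{Sharp bounds for discrete fractional integral operators on the Heisenberg group and on groups of step two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $(\ell^p,\ell^q)$ bounds for the discrete fractional integral operator on the Heisenberg group, in every dimension and including the endpoint line, as conjectured by Pierce. More generally, we characterize the boundedness on Lebesgue and Lorentz spaces of every quasi-translation invariant discrete fractional Radon transform of degree two. The proof combines polynomial partitioning with the large sieve.
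\end{abstract}
\maketitle

\section{Introduction}
Fractional integration on the Heisenberg group $\HH^k$ is convolution with the density $|w|^{-2k\lam}$, $0<\lam<1$, carried by the horizontal hyperplane $\C^k\times\{0\}$. By theorems of Ricci and Stein \cite{RS} and Christ \cite{Chr88}, it maps $L^p$ to $L^q$ exactly when $1/q=1/p-\frac{2k(1-\lam)}{2k+2}$ and $(1/p,1/q)$ lies in the closed triangle with vertices $(0,0)$, $(1,1)$, $(\frac{2k+1}{2k+2},\frac1{2k+2})$.

Pierce \cite{Pie} introduced the discrete analogue
\beq\label{heis}
T^\lam f(n,t)=\sum_{m\in\Z^{2k}\setminus\{0\}}\frac{f(n-m,t-\omega(n,m))}{|m|^{2k\lam}},\qquad (n,t)\in\Z^{2k}\times\Z,
\eeq
where $\omega(n,m)=2(n_2\cdot m_1-n_1\cdot m_2)$, and treated the lowest dimension away from the endpoint line.

\begin{theorem}[Pierce]
Let $k=1$ and $0<\lam<1$. Then $T^\lam$ is bounded from $\ell^p(\Z^3)$ to $\ell^q(\Z^3)$ if $1/q<1/p-\frac12(1-\lam)$, $1/q<\lam$ and $1/p>1-\lam$.
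\end{theorem}

She found necessary conditions for every $k$ and conjectured that they are sufficient \cite[\S5]{Pie}. She also left open the restricted weak-type bound at the crossover value of $\lam$, where these conditions meet in a point. We settle both questions.

\begin{theorem}\label{thm_heis}
Let $k\ge1$, $0<\lam<1$ and $1\le p,q\le\infty$. Then $T^\lam$ is bounded from $\ell^p(\Z^{2k+1})$ to $\ell^q(\Z^{2k+1})$ if and only if
\begin{itemize}
\item[(i)] $1/q\le 1/p-\frac{2k(1-\lam)}{2k+2}$,
\item[(ii)] $1/q<\lam$, $1/p>1-\lam$.
\end{itemize}
At the crossover value $\lam=\frac1{k+2}$, $T^\lam$ is of restricted weak-type $(\frac{k+2}{k+1},k+2)$.
\end{theorem}

Our argument does not use the symplectic structure. Let $Q:\Z^d\times\Z^d\to\Z^l$ be any polynomial mapping of degree at most two with integer coefficients, and set
\beq\label{gen}
T^\lam_Q f(n,t)=\sum_{m\in\Z^d\setminus\{0\}}\frac{f(n-m,t-Q(n,m))}{|m|^{d\lam}},\qquad (n,t)\in\Z^d\times\Z^l.
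\eeq
This class contains the horizontal fractional integral on every group of step two of the form $\Z^d\times\Z^l$ with a bilinear cocycle. There is a unique bilinear mapping $B$ such that
\beq\label{defB}
Q(x,x-y)=B(x,y)+Q_1(x)+Q_2(y)
\eeq
for some polynomials $Q_1,Q_2$. For subspaces $U,V\subseteq\Q^d$, let $B(U,V)\subseteq\Q^l$ be the span of the vectors $B(\xi,\eta)$ with $\xi\in U$, $\eta\in V$. Define
\beq\label{sigma}
\sigma=\max_{U,V\subseteq\Q^d}\left\{\frac{\dim U}{q}+\frac{\dim V}{p'}-2\Big(\frac1p-\frac1q\Big)\dim B(U,V)\right\}.
\eeq
The pairs $(\Q^d,0)$ and $(0,\Q^d)$ show that $\sigma\ge d/q$ and $\sigma\ge d/p'$.

\begin{theorem}\label{thm_gen}
Let $0<\lam<1$ and $1\le p,q\le\infty$. Then $T_Q^\lam$ is bounded from $\ell^p(\Z^{d+l})$ to $\ell^q(\Z^{d+l})$ if and only if
\begin{itemize}
\item[(i)] $\sigma\le d\lam$,
\item[(ii)] $1/q<\lam$, $1/p>1-\lam$.
\end{itemize}
\end{theorem}

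The behavior at every edge and corner of this region can be described exactly on the Lorentz scale.

\begin{theorem}\label{thm_lor}
Let $0<\lam<1$, $1<p<q<\infty$ and $1\le r,s\le\infty$. Then $T^\lam_Q$ is bounded from $\ell^{p,r}$ to $\ell^{q,s}$ if and only if either $\sigma<d\lam$, or $\sigma=d\lam$ and all of the following hold:
\[
r\le s;\qquad s=\infty\ \text{ if }1/q=\lam;\qquad r=1\ \text{ if }1/p=1-\lam .
\]
In particular, $T_Q^\lam$ is of restricted weak-type $(p,q)$ if and only if $\sigma\le d\lam$.
\end{theorem}

Suppose for example that every nonzero rational linear combination of the components of $B$ is nondegenerate, as happens for Heisenberg groups, groups of Heisenberg type and M\'etivier groups. Then $B(U,V)\ne\Q^l$ forces $\dim U+\dim V\le d$, so that for $p\le q$
\[
\sigma=\max\big\{d/q,\ d/p',\ d-(d+2l)(1/p-1/q)\big\}.
\]
For (\ref{heis}) we have $d=2k$, $l=1$ and $B=-\omega$, so Theorem \ref{thm_heis} follows from Theorems \ref{thm_gen} and \ref{thm_lor}.

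We recall what is known for related operators. The singular integrals corresponding to (\ref{gen}) are bounded on $\ell^p$, $1<p<\infty$, by work of Ionescu, Magyar, Stein and Wainger \cite{IMSW}. Results on fractional operators have mostly concerned the translation invariant case. The parabola was settled by Stein and Wainger \cite{SW2}, \cite{SW3}, Oberlin \cite{Obe}, and Ionescu and Wainger \cite{IW}. Pierce \cite{Pie2} obtained sharp bounds for elliptic paraboloids in $\Z^{d+1}$ when $d\le2$ or $\lam>d/(2d+2)$. Apart from endpoints, Kim \cite{Kim} treated the hyperbolic paraboloid in $\Z^3$ and Glidewell \cite{Gli} the moment curve. Huang and Yu \cite{HY} recently characterized the strong, weak and restricted weak-type bounds along the cubes.

The closest result to ours is the $\ell^p$-improving theorem of Dasu, Demeter and Langowski \cite{DDL} for the paraboloid, proved by the circle method with a loss of $N^\ep$ at the critical exponent. On a single dyadic scale, a change of variables turns (\ref{heis}) into an average along a paraboloid. Their theorem and real interpolation therefore offer another route to the strong-type part of Theorem \ref{thm_heis}, although we have not seen this recorded. That route does not reach the crossover estimate, and it does not apply to general $B$.

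We view the problem as one of counting incidences, described by a pair of projections as in Tao and Wright \cite{TW}. We apply the polynomial partitioning of Guth and Katz \cite{GK} to each projection in turn, with constant degree and induction on dimension as in Solymosi and Tao \cite{ST}. This alone loses a factor $N^\ep$. To remove the loss, we show that a nearly extremal configuration must be dense in one of a family of affine subspaces, which we call flats, and we treat dense subsets of a flat by the large sieve. The outcome is an incidence estimate that improves unless both sets have one of finitely many critical sizes. Using a gain of this kind to pass to Lorentz bounds is an idea of Christ \cite{ChrQ}, and an estimate of similar shape drives \cite{HY}.

Section \ref{sec_red} reduces the theorems to the incidence estimate, and Section \ref{sec_flat} introduces flats. The partitioning is iterated in Section \ref{sec_iter}, and subsets of a flat are treated in Section \ref{sec_sieve}. Section \ref{sec_end} completes the incidence estimate. The examples proving necessity are in Section \ref{sec_nec}.

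\section{Reduction of the problem}\label{sec_red}
By positivity and monotone convergence, it is enough to consider finitely supported $f\ge0$. From now on $|x|$ is the maximum norm of a vector; this changes the kernel by a bounded factor. Implied constants may depend on $B$ and on the exponents, and any further dependence is shown by a subscript.

The terms $Q_1,Q_2$ in (\ref{defB}) are removed by the bijections $(x,t)\mapsto(x,t+Q_1(x))$ and $(y,t)\mapsto(y,t-Q_2(y))$. We may thus replace $T_Q^\lam$ by
\[
Tf(x,t)=\sum_{y\ne x}\frac{f(y,t-B(x,y))}{|x-y|^{d\lam}}.
\]
We also set
\[
A_Nf(x,t)=\sum_{|x-y|\le N}f(y,t-B(x,y)).
\]
Call $(U,V)$ \emph{extremal} if it attains the maximum in (\ref{sigma}). The \emph{type} of a pair is $(u,v,w)=(\dim U,\dim V,\dim B(U,V))$; there are finitely many types. Write $[X]=\min(X,1/X)$ for $X>0$.

\begin{prop}\label{main}
Let $1<p<q<\infty$. There is $\ga>0$ such that for all $N\ge1$ and all finite nonempty $E,F\subset\Z^{d+l}$,
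\[
\langle A_N\chi_E,\chi_F\rangle\lesssim N^\sigma|E|^{1/p}|F|^{1/q'}\sum_{(u,v,w)}\left[\frac{|E|}{N^{v+2w}}\right]^\ga\left[\frac{|F|}{N^{u+2w}}\right]^\ga,
\]
where the sum is over the types of extremal pairs.
\end{prop}

We first deduce the sufficiency in Theorem \ref{thm_lor}. Let $f^*(1)\ge f^*(2)\ge\cdots$ be the values of $f$ in decreasing order, and put $\alpha_i=2^{i/p}f^*(2^i)$ for $i\ge0$. Then $\|\alpha\|_r\approx\|f\|_{p,r}$, and $f\le\sum_i2^{-i/p}\alpha_i\chi_{E_i}$ for suitable sets with $|E_i|=2^i$. Given $g\ge0$, define $\beta_i=2^{i/q'}g^*(2^i)$ in the same way, so that $\|\beta\|_{s'}\approx\|g\|_{q',s'}$. Since $Tf\lesssim\sum_{j\ge0}2^{-jd\lam}A_{2^j}f$, Proposition \ref{main} gives
\beq\label{sum}
\langle Tf,g\rangle\lesssim\sum_{(u,v,w)}\ \sum_{j\ge0}2^{j(\sigma-d\lam)}\,\tilde\alpha_{j(v+2w)}\,\tilde\beta_{j(u+2w)},
\eeq
where $\tilde\alpha_i=\sum_{i'}2^{-\ga|i-i'|}\alpha_{i'}$ and $\tilde\beta$ is defined likewise. By Young's inequality, $\|\tilde\alpha\|_r\lesssim\|\alpha\|_r$ and $\|\tilde\beta\|_{s'}\lesssim\|\beta\|_{s'}$.

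If $\sigma<d\lam$, the sum over $j$ is $O(\|\tilde\alpha\|_\infty\|\tilde\beta\|_\infty)$. Suppose that $\sigma=d\lam$. If $u,v>0$, the sum over $j$ is at most $\|\tilde\alpha\|_s\|\tilde\beta\|_{s'}$, which is acceptable because $r\le s$. If $v=0$, then $w=0$ and extremality forces $u=d$. Hence $1/q=\lam$ and $s'=1$, and the sum is at most $\|\tilde\alpha\|_\infty\|\tilde\beta\|_1$. The case $u=0$ is symmetric. In every case $\langle Tf,g\rangle\lesssim\|f\|_{p,r}\|g\|_{q',s'}$, and duality finishes the argument.

In Theorem \ref{thm_gen}, condition (i) for $U=V=\Q^d$ forces $p<q$. If $1<p<q<\infty$, we apply Theorem \ref{thm_lor} with $r=p$, $s=q$. If $p=1$, the norm of $T$ is the $\ell^q$ norm of $|m|^{-d\lam}$, which is finite by (ii). The case $q=\infty$ is dual to this one.

\section{Boxes and flats}\label{sec_flat}
Fix $1<p<q<\infty$ and put
\[
a=\frac1{q'},\qquad b=\frac1p,\qquad \theta=\frac a{a+b},\qquad \delta=1-\frac1{a+b},\qquad \sigma_0=\frac{\sigma}{a+b}.
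\]
Thus $0<\theta,\delta<1$ and $\sigma_0>0$. To a type $(u,v,w)$ we attach the numbers
\[
h=u+v+2w,\qquad \mu=\theta v+(1-\theta)u.
\]
The expression maximized in (\ref{sigma}) equals $av+bu-(a+b-1)h$. Hence
\beq\label{line}
\mu-\delta h\le\sigma_0\quad\text{for every pair, with equality exactly for extremal pairs.}
\eeq
We write $H=2d+2l$, so that $h\le H$.

For $z=(x,y,t)\in\Z^d\times\Z^d\times\Z^l$ define
\[
\pi_1z=(x,t),\qquad \pi_2z=(y,t-B(x,y)).
\]
A fiber of $\pi_1$ is parametrized by $y$, and a fiber of $\pi_2$ by $x$. For a finite set $\Om\subset\Z^{2d+l}$ let
\[
\Phi(\Om)=\Big(\frac{|\Om|}{|\pi_1\Om|}\Big)^{\theta}\Big(\frac{|\Om|}{|\pi_2\Om|}\Big)^{1-\theta},\qquad \Psi(\Om;N,S)=\frac{\Phi(\Om)}{N^{\sigma_0}S^\delta},
\]
with $\Phi(\emptyset)=0$. So $\Phi$ is a mean of the two average fiber sizes. It is subadditive, and $\Phi(\Om')\ge\Phi(\Om)|\Om'|/|\Om|$ for $\Om'\subseteq\Om$. If $\Om$ is partitioned into sets $\Om_i$ with $\sum_i|\pi_j\Om_i|\le m_j|\pi_j\Om|$ for $j=1,2$, then H\"older's inequality gives
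\beq\label{holder}
\Phi(\Om)\le m_1^\theta m_2^{1-\theta}\max_i\Phi(\Om_i).
\eeq
This applies in particular when each fiber of $\pi_j$ meets at most $m_j$ of the sets $\Om_i$.

For $N\ge1$, an \emph{$N$-box} is a set of the form
\[
\{z\in\Z^{2d+l}:|x-x_0|\le N,\ |y-y_0|\le N,\ |t-t_0-B(x-x_0,y_0)|\le N^2\}
\]
with $x_0,y_0,t_0$ real. Every subset of an $N$-box has $\Phi\lesssim N^d$. The identity
\[
t-B(x-x_0,y_0)=\big(t-B(x,y)\big)+B(x_0,y)+B(x-x_0,y-y_0)
\]
has two consequences.
\begin{itemize}
\item[(B1)] A set whose $x$- and $y$-coordinates lie in cubes of side $N$ can be partitioned into subsets of $N$-boxes, in such a way that each fiber of $\pi_1$ or $\pi_2$ meets $O(1)$ of them. Indeed, let $x_0,y_0$ be the centers of the cubes, and sort the values of $t-B(x-x_0,y_0)$ by a grid of side $N^2$.
\item[(B2)] In the image of an $N$-box under $\pi_1$ or $\pi_2$, the first component lies in a cube of side $2N$, and once it is fixed the second lies in a cube of side $O(N^2)$. So an affine subspace of dimension $e+e'$, whose projection to the first component has dimension $e$, contains $O(N^{e+2e'})$ points of this image.
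\end{itemize}

Let $(U,V)$ be an extremal pair and $W=B(U,V)$. A \emph{flat} of this pair is a rational affine subspace
\[
\Pi=\{(x_0+\xi,\ y_0+\eta,\ t_0+B(\xi,y_0)+\zeta):\xi\in U,\ \eta\in V,\ \zeta\in W\}.
\]
Any point of $\Pi$ may serve as the base point $(x_0,y_0,t_0)$, so the flats of a given pair partition $\Q^{2d+l}$. A flat inherits the type of its pair, and we write $h(\Pi)$ for the corresponding $h$. Its images are the affine subspaces
\[
\pi_1\Pi=\{(x_0+\xi,t_0+B(\xi,y_0)+\zeta)\},\qquad
\pi_2\Pi=\{(y_0+\eta,t_0-B(x_0,y_0+\eta)+\zeta)\}.
\]
Within an $N$-box, the fibers of $\pi_1$ and $\pi_2$ on $\Pi$ have $O(N^v)$ and $O(N^u)$ points. By (B2), $\Pi$ has $O(N^h)$ points in the box.

Let $\Om$ be a subset of an $N$-box with $|\Om|\le S$. We call a flat $\Pi$ \emph{$\nu$-heavy} for $(\Om,N,S)$ if
\[
|\Om\cap\Pi|\ge N^{-\nu}\max(S,N^{h(\Pi)}),
\]
and simply \emph{heavy} if this holds with $\nu=1/8$. A flat that is not $\nu$-heavy for $\Om$ is not $\nu$-heavy for any subset of $\Om$, with the same $N$ and $S$.

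\begin{lemma}\label{greedy}
Let $0<\nu\le1/4$, let $\mathcal F$ be a family of flats, and let $\Om$ be a subset of an $N$-box with $|\Om|\le S$. Then $\Om$ can be partitioned into sets $\Om_0,\Om_1,\Om_2,\dots$ with the following properties. No flat in $\mathcal F$ is $\nu$-heavy for $(\Om_0,N,S)$. For $i\ge1$, $\Om_i$ lies in a flat $\Pi_i\in\mathcal F$ and $|\Om_i|\ge N^{h(\Pi_i)-\nu}$. Finally, if $I$ is the set of indices for which $\Pi_i$ has a given type, then
\beq\label{disj}
\sum_{i\in I}|\pi_j\Om_i|\lesssim\Big|\pi_j\bigcup_{i\in I}\Om_i\Big|,\qquad j=1,2.
\eeq
\end{lemma}

\begin{proof}
As long as some flat in $\mathcal F$ is $\nu$-heavy for the remaining set, remove the remaining points on that flat. This stops after at most $N^\nu$ steps, and the flats used are distinct. Only (\ref{disj}) needs proof, and we may suppose $N$ large.

We claim that $\pi_1\Pi$ determines the flat $\Pi$. It determines $U$ and $W$. Enlarging $V$ without changing $W$ increases the expression in (\ref{sigma}), so extremality gives $V=\{\eta:B(U,\eta)\subseteq W\}$. Hence $\Pi$ consists of the points $(x,y,t)$ with $(x,t)\in\pi_1\Pi$ for which every vector $(\xi,B(\xi,y))$, $\xi\in U$, is parallel to $\pi_1\Pi$. This proves the claim.

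For distinct $i,i'\in I$, the set $\pi_1\Pi_i\cap\pi_1\Pi_{i'}$ is therefore empty or a proper affine subspace of $\pi_1\Pi_i$. By (B2), $|\pi_1\Om_i\cap\pi_1\Om_{i'}|\lesssim N^{u+2w-1}$. So $\pi_1\Om_i$ shares $O(N^{u+2w-3/4})$ points with all the other images, while $|\pi_1\Om_i|\gtrsim N^{-v}|\Om_i|\ge N^{u+2w-1/4}$. This gives (\ref{disj}) for $j=1$. The case $j=2$ is symmetric.
\end{proof}

\section{Iteration}\label{sec_iter}
Our aim in this section is a power saving for sets without heavy flats.

\begin{prop}\label{inverse}
There is $\ga>0$ such that $\Psi(\Om;N,S)\lesssim N^{-\ga}$ whenever $\Om$ lies in an $N$-box, $|\Om|\le S$, and no flat is heavy for $(\Om,N,S)$.
\end{prop}

Varieties are complex and may be reducible, and the degree of a variety is the sum of the degrees of its components. We use B\'ezout's inequality, and the elementary bound $O_\Delta(N^e)$ for the number of lattice points in a cube of side $2N$ on a variety of dimension $e$ and degree at most $\Delta$. We also need three published results, in which the constants may depend on the ambient dimension.
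\begin{itemize}
\item[(GK)] For a finite multiset $X$ in $\R^e$ and $D\ge1$, there is a nonzero real polynomial $P$ of degree at most $D$ such that each connected component of $\{P\ne0\}$ contains $O(|X|D^{-e})$ points of $X$. This is \cite[Theorem 4.1]{GK}, whose proof by repeated bisection is unaffected by multiplicities.
\item[(ST)] If $Y$ is a variety of dimension $e$ and degree at most $\Delta$, and $P$ is a real polynomial of degree at most $D$, then the set of real points of $Y$ at which $P\ne0$ has $O_\Delta(D^e)$ connected components \cite[Theorem A.2]{ST}.
\item[(P)] An irreducible variety defined over $\Q$, of dimension $e$ and degree $\Delta$, has $O_{\Delta,\ep}(N^{e-1+1/\Delta+\ep})$ lattice points in a cube of side $2N$ \cite{Pila}. In particular it has $O_\Delta(N^{e-1/3})$ such points unless it is an affine subspace.
\end{itemize}

Let $Z\subseteq\C^{2d+l}$ be irreducible, of dimension $n\ge1$ and degree at most $\Delta$. Denote the generic ranks of $\pi_1$ and $\pi_2$ on $Z$ by $n-v$ and $n-u$. Remove from $Z$ its singular points and the points where either rank drops; these loci are cut out by Jacobian minors. If $Z$ is not defined over $\Q$, remove also its intersection with a distinct conjugate under $\mathrm{Aut}(\C)$, which contains all its rational points. Call the remaining set $Z^\circ$. Then $Z\setminus Z^\circ$ is a variety of dimension less than $n$ and degree $O_\Delta(1)$. We need only consider the case that $Z^\circ$ contains a lattice point, and then $Z$ is defined over $\Q$. For the rest of this section we put
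\[
h=2n-u-v\le H,\qquad \mu=\theta v+(1-\theta)u.
\]

By a \emph{$\pi_j$-leaf} we mean an irreducible component of a fiber of $\pi_j|_Z$ that meets $Z^\circ$. By the constant rank theorem, each point of $Z^\circ$ lies on exactly one $\pi_1$-leaf, of dimension $v$, and exactly one $\pi_2$-leaf, of dimension $u$. A leaf through a rational point of $Z^\circ$ is thus defined over $\Q$. The fibers of $\pi_j$ in $\C^{2d+l}$ are affine spaces, so each contains at most $\Delta$ leaves, of degree at most $\Delta$. We identify leaves with their images in the $y$-space or the $x$-space. For a lattice point $z\in Z^\circ$, the tangent spaces to the two leaves at $z$ are then the complexifications of subspaces $V_z,U_z\subseteq\Q^d$.

\begin{lemma}\label{tangent}
We have $\mu-\delta h\le\sigma_0$. If equality holds, then for every lattice point $z\in Z^\circ$ the pair $(U_z,V_z)$ is extremal and $\dim B(U_z,V_z)=n-u-v$.
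\end{lemma}

\begin{proof}
The $\C^l$-valued form $\vartheta=dt-B(dx,y)$ vanishes on $\ker d\pi_1$ and on $\ker d\pi_2$. These kernels intersect trivially, so $\dim\vartheta(T_zZ)\le n-u-v$. Given $\xi\in U_z$ and $\eta\in V_z$, choose holomorphic vector fields $X,Y$ on $Z^\circ$ near $z$, tangent to the $\pi_2$-leaves and the $\pi_1$-leaves respectively, with $X(z)=(\xi,0,B(\xi,y))$ and $Y(z)=(0,\eta,0)$. At $z$ we have
\[
\vartheta([X,Y])=-d\vartheta(X,Y)=-B(\xi,\eta).
\]
Since $[X,Y]$ is tangent to $Z$, it follows that $\dim B(U_z,V_z)\le n-u-v$. Thus $h\ge u+v+2\dim B(U_z,V_z)$, and both assertions follow from (\ref{line}).
\end{proof}

The next lemma is the step that we iterate.

\begin{lemma}\label{step}
There is $C_0=C_0(\Delta)\ge1$ with the following property. Let $2\le D\le N$, and let $\Om\subset Z^\circ$ lie in an $N$-box, with $|\Om|\le S$. Then $\Om$ can be partitioned into a wall $\Om_*$ and cells $\Om_i$ as follows. The wall lies in a variety of dimension less than $n$ and degree $O_{\Delta,D}(1)$. Each cell lies in an $(N/D)$-box and has at most $S'=C_0D^{-h}S$ points. Moreover
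\beq\label{stepineq}
\Psi(\Om;N,S)\le\Psi(\Om_*;N,S)+C_0^2\max_i\Psi(\Om_i;N/D,S').
\eeq
\end{lemma}

\begin{proof}
Choose $n-v$ components of $\pi_1$ that are algebraically independent on $Z$, and let $\phi$ be the mapping they define. Apply (GK) to the multiset $\phi(\Om)$ to obtain a polynomial $P$; if $n=v$, take $P=1$. Then $P\circ\phi$ does not vanish identically on $Z$, and we put the points of $\Om$ where it vanishes into the wall. Divide the range of $x$ into cubes of side $N/D$ by $O(D)$ coordinate hyperplanes that contain no lattice points. Sort the remaining points into groups, according to the cube containing $x$ and the component of $\{P\ne0\}$ containing $\phi(z)$.

There are $O_D(1)$ groups, each with $O(SD^{-(n-v)})$ points. A fiber of $\pi_1$ meets at most one group. A fiber of $\pi_2$ meets $O_\Delta(D^u)$ groups, as we see by applying (ST) on each of its leaves to the product of $P\circ\phi$ and the linear polynomials defining the hyperplanes.

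Now repeat this construction within each group, with $\pi_2$ and $y$ in place of $\pi_1$ and $x$. This adds $O_D(1)$ hypersurface sections of $Z$, of bounded degree in terms of $\Delta$ and $D$, to the wall. The new subgroups have $O(SD^{-(n-v)-(n-u)})=O(SD^{-h})$ points. Within each group, a fiber of $\pi_2$ meets at most one subgroup and a fiber of $\pi_1$ meets $O_\Delta(D^v)$. Finally apply (B1) at scale $N/D$ to each subgroup to obtain the cells.

Altogether, fibers of $\pi_1$ and $\pi_2$ meet at most $C_0D^v$ and $C_0D^u$ cells. By (\ref{holder}),
\[
\Phi(\Om)\le\Phi(\Om_*)+C_0D^\mu\max_i\Phi(\Om_i).
\]
This implies (\ref{stepineq}), because $C_0^{1+\delta}D^{\mu-\sigma_0-\delta h}\le C_0^2$ by Lemma \ref{tangent}.
\end{proof}

\begin{lemma}\label{eps}
For every $\ep>0$ and every subset $\Om$ of an $N$-box, $\Phi(\Om)\lesssim_\ep N^{\sigma_0+\ep}|\Om|^\delta$.
\end{lemma}

\begin{proof}
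We prove this for $\Om$ contained in a variety of dimension at most $n$ and degree at most $\Delta$, by induction on $n$, with a constant depending on $\Delta$. The case $n=0$ is trivial, and the case $n=2d+l$ is the lemma. By subadditivity and the inductive hypothesis, we may suppose that $\Om\subset Z^\circ$ with $Z$ as above. Let $K(N)$ be the supremum of $\Psi(\Om;N,S)$ over such sets in an $N$-box and over $S\ge|\Om|$. Fix $D\ge2$ with $D^\ep\ge2C_0^2$. For $N\ge D$, Lemma \ref{step} and the inductive hypothesis give
\[
K(N)\le O_{\Delta,\ep}(N^\ep)+\tfrac12D^\ep K(N/D).
\]
Since $K(N)\lesssim D^d$ for $N\le D$, it follows that $K(N)\lesssim_{\Delta,\ep}N^\ep$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
We show by induction on $n$ that there is $\ga_n\in(0,1]$, \emph{independent of $\Delta$}, such that
\beq\label{ind}
\Psi(\Om;N,S)\lesssim_\Delta N^{-\ga_n}
\eeq
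whenever $\Om$ lies in an $N$-box and in a variety of dimension at most $n$ and degree at most $\Delta$, $|\Om|\le S$, and no flat of dimension at most $n$ is heavy. The proposition is the case $n=2d+l$. For $n=0$ we may take $\ga_0=\min(\sigma_0,1)$.

For the inductive step we may again suppose that $\Om$ is a nonempty subset of $Z^\circ$, and that $N$ is large in terms of $\Delta$. Let $\beta>0$ be a small constant depending only on $B,p,q$. The constants in the expressions $O(\beta)$ below do not depend on $\Delta$.

\emph{Case 1: $S\ge N^{h-\beta}$.} We suppose that $\Psi(\Om;N,S)\ge N^{-\beta}$ and find a heavy flat of dimension $n$, which is a contradiction. The fibers of $\pi_1$ and $\pi_2$ on $\Om$ have $O_\Delta(N^v)$ and $O_\Delta(N^u)$ points, so
\[
N^{\sigma_0+\delta h-2\beta}\le N^{\sigma_0-\beta}S^\delta\le\Phi(\Om)\lesssim_\Delta N^\mu.
\]
There are only finitely many possible values of $\mu-\delta h$. For small $\beta$ we must therefore have equality in Lemma \ref{tangent}. It follows that
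\beq\label{sizes}
S\le N^{h+O(\beta)},\qquad \Phi(\Om)\ge N^{\mu-2\beta},
\eeq
and hence that $|\Om|/|\pi_1\Om|\ge N^{v-O(\beta)}$ and $|\Om|/|\pi_2\Om|\ge N^{u-O(\beta)}$.

For $j=1,2$, discard the points whose $\pi_j$-leaf contains fewer than $|\Om|/(4\Delta|\pi_j\Om|)$ points of $\Om$. At least half of $\Om$ survives. If $z$ survives, its $\pi_1$-leaf has at least $N^{v-O(\beta)}$ lattice points in a cube of side $2N$. By (P), this leaf is an affine subspace, and so it is a translate of $V_z$. If $v\ge1$ and $\Lambda$ is the largest successive minimum of the lattice $V_z\cap\Z^d$, the leaf has $O(N^{v-1}(1+N/\Lambda))$ lattice points in the cube. Thus $V_z$ is spanned by integer vectors of size at most $N^{O(\beta)}$, which leaves at most $N^{O(\beta)}$ possibilities for it. The same applies to $U_z$.

Consequently there is a set $\Om'$ of surviving points, with $|\Om'|\ge N^{-O(\beta)}|\Om|$, on which $(U_z,V_z)$ equals a fixed pair $(U,V)$. By Lemma \ref{tangent} this pair is extremal, and its flats have dimension $n$ and $h(\Pi)=h$. Partition $\Om'$ by these flats. Points of $\Om'$ on the same leaf lie in the same flat, so each fiber of $\pi_1$ or $\pi_2$ meets at most $\Delta$ parts. By (\ref{holder}) and (\ref{sizes}), some flat $\Pi$ satisfies $\Phi(\Om'\cap\Pi)\ge N^{\mu-O(\beta)}$. Lemma \ref{eps}, with $\ep=\beta$, now gives $|\Om'\cap\Pi|\ge N^{h-O(\beta)}$. In view of (\ref{sizes}), $\Pi$ is heavy if $\beta$ is small enough.

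\emph{Case 2: $S<N^{h-\beta}$.} Put $\kappa=\beta/(2H)$ and $\ep=\kappa\ga_{n-1}/2$, and fix $D\ge2$ with $D^\ep\ge C_0^2$. For $M\ge1$ and $L>0$, let $K(M,L)$ be the supremum of $\Psi(X;M,L)$ over sets $X\subset Z^\circ$ that lie in an $M$-box, have $|X|\le L$, and have no heavy flat of dimension less than $n$. We claim that for $M\ge D^{8H}$,
\beq\label{rec}
K(M,L)\le O_\Delta(M^{-\ga_{n-1}})+C_0^2K(M/D,C_0D^{-h}L).
\eeq

Given such a set $X$, apply Lemma \ref{greedy} with $\nu=1/4$ to the family of flats of dimension less than $n$. Each removed piece $X_i$ lies in an affine subspace of dimension less than $n$ and has no heavy flat of dimension less than $n$. So $\Psi(X_i;M,L)\lesssim M^{-\ga_{n-1}}$ by the inductive hypothesis. By (\ref{disj}) and (\ref{holder}), applied to each type, the same bound holds for the union of the removed pieces.

Now apply Lemma \ref{step} to the remainder $X_0$. The wall contributes $O_\Delta(M^{-\ga_{n-1}})$, again by the inductive hypothesis. If $\Pi$ is a flat of dimension less than $n$, then since $M^{1/8}\ge D^H$,
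\[
|X_0\cap\Pi|<M^{-1/4}\max(L,M^{h(\Pi)})\le(M/D)^{-1/8}\max\big(C_0D^{-h}L,(M/D)^{h(\Pi)}\big).
\]
So $\Pi$ is not heavy for any cell, with the new parameters. This proves (\ref{rec}).

Iterate (\ref{rec}) from $(M,L)=(N,S)$, and stop at the first $J$ with $N/D^J\le N^\kappa$. As $N$ is large, every step is permitted and $D^J\le N$. The final value of $L$ is
\[
C_0^JD^{-hJ}S\le N^\ep N^{(\kappa-1)h}N^{h-\beta}\le N^{\ep+\kappa H-\beta}<1,
\]
so the final value of $K$ is zero. Therefore
\[
\Psi(\Om;N,S)\le K(N,S)\lesssim_\Delta\sum_{j<J}D^{j\ep}N^{-\kappa\ga_{n-1}}\lesssim_\Delta N^{-\kappa\ga_{n-1}/2}.
\]
The two cases together give (\ref{ind}) with $\ga_n=\kappa\ga_{n-1}/2$.
\end{proof}

\section{Bounding $\Phi$ within a flat}\label{sec_sieve}
We now treat dense subsets of a flat, where no loss in $N$ is allowed. We partition such a set by congruences and rescale, until the scale is a fixed power of the reciprocal of the density. At that scale Proposition \ref{inverse} yields a gain.

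\begin{prop}\label{dense}
There is $\ga>0$ with the following property. Let $\Om$ lie in an $N$-box and in a flat $\Pi$ of type $(u,v,w)$, and suppose that $|\Om|=\rho N^h$ with $\rho\ge N^{-1/8}$. Then
\[
\Phi(\Om)\lesssim N^\mu\rho^{\delta+\ga},
\]
with a constant independent of $\Pi$.
\end{prop}

\begin{proof}
Since $\Phi(\Om)\lesssim N^\mu$, we may assume that $\rho$ is smaller than any fixed constant.

For a positive integer $R$, write $z\sim_Rz'$ if
\[
x'\equiv x,\quad y'\equiv y\pmod R,\qquad t'-t\equiv B(x'-x,y)\pmod{R^2}.
\]
This is an equivalence relation on $\Z^{2d+l}$. On a fiber of $\pi_1$ it reduces to $y'\equiv y$, and on a fiber of $\pi_2$ to $x'\equiv x$. So within $\Pi$ these fibers meet at most $R^v$ and $R^u$ classes, respectively.

If $c$ is a class meeting $\Om$, fix $z_1\in c\cap\Om$ and define
\[
\psi_c(z)=\left(\frac{x-x_1}R,\ \frac{y-y_1}R,\ \frac{t-t_1-B(x-x_1,y_1)}{R^2}\right).
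\]
Direct substitution shows that $\psi_c$ is a bijection from $c$ to $\Z^{2d+l}$, that two points have the same image under $\pi_j$ exactly when their images under $\psi_c$ do, and that $\psi_c$ carries $\sim_{RP}$ to $\sim_P$. In particular it preserves $\Phi$. Put $M=N/R$ and suppose $M\ge1$. Then $\Om_c=\psi_c(\Om\cap c)$ lies in the lattice
\[
\Gamma=\Z^{2d+l}\cap(U\times V\times W)
\]
and in the $C_1M$-box centered at the origin, where $C_1$ depends only on $B$.

We look for a modulus $R$ for which $\Om$ is well distributed among the classes, as measured by
\[
\Sigma(R)=R^h\sum_c|\Om\cap c|^2.
\]
Identify $\Gamma$ with $\Z^n$, $n=u+v+w$, by means of reduced bases of its three factors. The coordinates of a vector in a reduced basis of a sublattice of $\Z^d$ or $\Z^l$ are bounded by a dimensional constant times its length. Thus $\Om_c$ lies in a rectangle with $u+v$ sides $O(M)$ and $w$ sides $O(M^2)$.

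Let $P$ be a prime. Each class of $\sim_P$ in $\Gamma$ is a coset of a sublattice of index $P^h$ containing $P^2\Gamma$, namely $\{(P\xi,P\eta,PB(\xi,y)+P^2\zeta):(\xi,\eta,\zeta)\in\Gamma\}$ for the class of $(x,y,t)$. So there are $P^h$ classes $c'$, each made up of equally many residues modulo $P^2$. The Cauchy--Schwarz inequality and Parseval's identity on $(\Z/P^2\Z)^n$ give
\beq\label{pars}
\begin{split}
P^h\sum_{c'}|\Om_c\cap c'|^2-|\Om_c|^2
&=P^h\sum_{c'}\big(|\Om_c\cap c'|-P^{-h}|\Om_c|\big)^2\\
&\le\sum_{0\ne\alpha\in(P^{-2}\Z/\Z)^n}|\widehat{\chi}_{\Om_c}(\alpha)|^2.
\end{split}
\eeq

The large sieve inequality \cite[Theorem 1]{Hux} states that if $X\subset\Z^n$ lies in a rectangle with sides $L_1,\dots,L_n\ge1$, and the points $\alpha\in(\R/\Z)^n$ are $L^{-1}$-separated, then
\[
\sum_\alpha|\widehat\chi_X(\alpha)|^2\lesssim|X|\prod_{i=1}^n(L_i+L).
\]
As $P$ runs over the primes in $[M^{1/4},2M^{1/4}]$, the points $\alpha$ in (\ref{pars}) are distinct and $(16M)^{-1}$-separated. The sum of (\ref{pars}) over these primes is therefore $O(M^h|\Om_c|)$. Multiplying by $R^h$ and summing over $c$, we find that
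\[
\sum_P\big(\Sigma(RP)-\Sigma(R)\big)\lesssim N^h|\Om|=\rho^{-1}|\Om|^2.
\]
For large $M$ there are at least $M^{1/5}$ such primes, so one of them satisfies
\beq\label{incr}
\Sigma(RP)\le\Sigma(R)+O(\rho^{-1}M^{-1/5}|\Om|^2).
\eeq

Start from $R=1$, where $\Sigma(1)=|\Om|^2$ and $M=N\ge\rho^{-8}$. Replace $R$ by $RP$ as long as $M>\rho^{-5}$. Each step replaces $M$ by a number in $[\frac12M^{3/4},M^{3/4}]$, so the errors in (\ref{incr}) have sum $O(|\Om|^2)$. We arrive at a modulus $R$ with
\[
\Sigma(R)\lesssim|\Om|^2,\qquad \rho^{-3}\le M\le\rho^{-5}.
\]
By Chebyshev's inequality, at least half of $\Om$ lies in classes $c$ with
\[
|\Om_c|\le S:=C_2|\Om|R^{-h}=C_2\rho M^h,
\]
for a suitable constant $C_2$. Note that $M^{h-1/3}\lesssim S\lesssim M^{h-1/5}$.

If a flat $\Pi'$ were heavy for $(\Om_c,C_1M,S)$, we would have $M^{h(\Pi')-1/8}\lesssim S\lesssim M^{h(\Pi')+1/8}$. Since $h$ and $h(\Pi')$ are integers and $M$ is large, this is impossible. Proposition \ref{inverse} therefore applies to each of these classes, and by (\ref{line}) it gives
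\[
\Phi(\Om_c)\lesssim M^{\sigma_0-\ga}(\rho M^h)^\delta=M^{\mu-\ga}\rho^\delta.
\]
Finally (\ref{holder}) yields $\Phi(\Om)\lesssim R^\mu M^{\mu-\ga}\rho^\delta\le N^\mu\rho^{\delta+\ga}$.
\end{proof}

\section{The incidence estimate}\label{sec_end}
We can now prove Proposition \ref{main}. Let $\ga$, with $0<\ga<1-\delta$, be small enough for Propositions \ref{inverse} and \ref{dense}. We first show that there is $\ga'>0$ with the following property. For every nonempty subset $\Om$ of an $N$-box there is an extremal type such that
\beq\label{local}
\frac{|\Om|}{N^h}\lesssim\Big(\frac{|\pi_1\Om|}{N^{u+2w}}\Big)^{a'}\Big(\frac{|\pi_2\Om|}{N^{v+2w}}\Big)^{b'}
\qquad\text{whenever }|a'-a|,\,|b'-b|\le\ga'.
\eeq
Denote the three ratios in (\ref{local}) by $X$, $X_1$, $X_2$, in that order. Apply Lemma \ref{greedy} with $S=|\Om|$, $\nu=1/8$ and the family of all flats.

Suppose first that $|\Om_0|\ge|\Om|/2$. Proposition \ref{inverse} gives $\Phi(\Om)\le2\Phi(\Om_0)\lesssim N^{\sigma_0-\ga}|\Om|^\delta$. Raising this to the power $a+b$, we obtain
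\[
|\Om|\lesssim N^{\sigma-\ga}|\pi_1\Om|^a|\pi_2\Om|^b.
\]
For any extremal type this says that $X\lesssim N^{-\ga}X_1^aX_2^b$. Since $N^{-H}\le X_j\lesssim N^H$, (\ref{local}) follows if $\ga'\le\ga/(2H)$.

Otherwise the pieces $\Om_i$, $i\in I$, of a single type contain $\gtrsim|\Om|$ points. We have $|\Om_i|\lesssim N^v|\pi_1\Om_i|$ and $|\Om_i|\lesssim N^u|\pi_2\Om_i|$, so (\ref{disj}) gives
\[
X\lesssim X_1,\qquad X\lesssim X_2.
\]
Also, by (\ref{disj}), (\ref{holder}) and Proposition \ref{dense},
\[
N^\mu\frac{X}{X_1^\theta X_2^{1-\theta}}=\Phi(\Om)\lesssim\max_{i\in I}\Phi(\Om_i)\lesssim N^\mu X^{\delta+\ga}.
\]
That is, $X\lesssim X_1^{ca}X_2^{cb}$ with $c=(1-\delta)/(1-\delta-\ga)>1$. Taking weighted geometric means of these three bounds, we get $X\lesssim X_1^{a'}X_2^{b'}$ throughout the triangle with vertices $(1,0)$, $(0,1)$, $(ca,cb)$. As $a,b>0$ and $a+b>1$, the point $(a,b)$ is interior to this triangle. This proves (\ref{local}). We may also assume that $a+b-2\ga'\ge1$ and $\ga'<\min(a,b)$.

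Now $\langle A_N\chi_E,\chi_F\rangle$ is the cardinality of
\[
\{z:|x-y|\le N,\ \pi_1z\in F,\ \pi_2z\in E\}.
\]
Partition this set by grids of side $N$ in $x$ and in $y$, and then by (B1). We obtain subsets $\Om$ of $N$-boxes. Because $|x-y|\le N$, each fiber meets $O(1)$ of them, so $\sum|\pi_1\Om|\lesssim|F|$ and $\sum|\pi_2\Om|\lesssim|E|$. Sum (\ref{local}) over the sets $\Om$ that were assigned a given type. Since $a'+b'\ge1$, H\"older's inequality bounds their total size by a constant times
\[
N^h\Big(\frac{|F|}{N^{u+2w}}\Big)^{a'}\Big(\frac{|E|}{N^{v+2w}}\Big)^{b'}.
\]
For $(a',b')=(a,b)$ this equals $N^\sigma|E|^{1/p}|F|^{1/q'}$. Choosing the signs in $a'=a\pm\ga'$, $b'=b\pm\ga'$ to minimize it, and summing over the types, proves Proposition \ref{main}.

\section{Necessary conditions}\label{sec_nec}
The first example below is the one used in \cite[\S6]{Pie}, and the second adapts the homogeneity example there to a pair of subspaces.

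If $f$ is the unit mass at the origin, then $Tf(x,t)$ equals $|x|^{-d\lam}$ for $t=0$, $x\ne0$, and vanishes elsewhere. The same is true of $T^*f$. This function belongs to $\ell^q$ only if $1/q<\lam$, which gives condition (ii) of Theorem \ref{thm_gen}. When $1/q=\lam$ it belongs to $\ell^{q,s}$ only if $s=\infty$. This and the dual statement give the last two conditions of Theorem \ref{thm_lor}.

Next fix a pair $(U,V)\ne(0,0)$ of type $(u,v,w)$, put $W=B(U,V)$, and let
\begin{align*}
E_N&=\{(y,t)\in\Z^{d+l}:y\in V,\ t\in W,\ |y|\le N,\ |t|\le CN^2\},\\
F_N&=\{(x,t)\in\Z^{d+l}:x\in U,\ t\in W,\ |x|\le N,\ |t|\le N^2\},
\end{align*}
with $C$ large in terms of $B$. For large $N$, and with constants now depending on $U$ and $V$, we have $|E_N|\approx N^{v+2w}$ and $|F_N|\approx N^{u+2w}$. If $(x,t)\in F_N$ and $y\in V\cap\Z^d$ has $|y|\le N$, then $(y,t-B(x,y))\in E_N$. A positive proportion of these pairs have $x\ne y$, so $\langle T\chi_{E_N},\chi_{F_N}\rangle\gtrsim N^{u+v+2w-d\lam}$. Hence
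\beq\label{lower}
\frac{\langle T\chi_{E_N},\chi_{F_N}\rangle}{|E_N|^{1/p}|F_N|^{1/q'}}\gtrsim N^{u/q+v/p'-2w(1/p-1/q)-d\lam}.
\eeq
Letting $N\to\infty$ shows that $\sigma\le d\lam$ is necessary in both theorems.

It remains to show that $r\le s$ is necessary when $\sigma=d\lam$. Take an extremal pair. If $U$ or $V$ is zero, then $1/p=1-\lam$ or $1/q=\lam$, so $r=1$ or $s=\infty$ and there is nothing to prove. Otherwise $|E_N|$ and $|F_N|$ grow like positive powers of $N$. Let $N$ run over $J$ consecutive large powers of $2$, and put
\[
f=\sum_N|E_N|^{-1/p}\chi_{E_N},\qquad g=\sum_N|F_N|^{-1/q'}\chi_{F_N}.
\]
Then $\|f\|_{p,r}\lesssim J^{1/r}$ and $\|g\|_{q',s'}\lesssim J^{1/s'}$, while $\langle Tf,g\rangle\gtrsim J$ by (\ref{lower}) and positivity. Boundedness therefore requires $1/r+1/s'\ge1$, that is, $r\le s$. This completes the proofs of Theorems \ref{thm_gen} and \ref{thm_lor}, and with them Theorem \ref{thm_heis}.

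\end{document}
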